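\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\ord}[1]{\vert #1 \vert}
\newcommand{\Z}[1]{\mathrm{Z}(#1)}
\newcommand{\CD}[1]{\mathcal{CD}(#1)}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{cnstr}{Construction}

\begin{document}

\title{Extending a Chermak-Delgado Lattice with One Automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brewster, Hauck and Wilcox proved that a new top and a new bottom can be attached to the Chermak-Delgado lattice of a finite $p$-group $H$, provided that $H$ belongs to this lattice and $H/\Z H$ is elementary abelian. They deduced that every finite chain is the Chermak-Delgado lattice of a $p$-group. We give a short, self-contained proof of both results. For non-abelian $H$ it is enough to multiply $H$ by an elementary abelian group and adjoin one automorphism of order $p$.
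\end{abstract}

\maketitle

The subgroups $U$ of a finite group $G$ that maximize $\ord U \ord{C_G(U)}$ form a lattice $\CD G$. This was discovered by A. Chermak and A. Delgado \cite{cd}; an account is given by I. M. Isaacs \cite[Section 1G]{Isaacs}. B. Brewster, P. Hauck and E. Wilcox \cite{BHW} showed that chains of every length arise in this way from $p$-groups, for each prime $p$. Their main theorem enlarges a suitable $p$-group $H$ so that its lattice gains exactly two members, one at each end. To prove it, they first determine the centralizers in a special group of order $p^7$, built from an irreducible quadratic polynomial modulo $p$. They then let this group act on a direct product containing $H$ and analyze the projections of subgroups of the semidirect product. A second proof is contained in the work of L. An, J. Brennan, H. Qu and E. Wilcox, as the case $m=1$ of \cite[Theorem 2.1]{ABQW}. They adjoin $n \ge 2$ non-commuting generators, and locate the members of the lattice using class sizes, duality and a division into cases by subgroup order.

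In this note we adjoin a single automorphism of order $p$. The old group then has index $p$ in the new one, and a symmetric argument of a few lines (Lemma~\ref{index}) takes the place of the subgroup analysis in both earlier proofs. The same construction supplies the chains of length 1 and 2, so no auxiliary group has to be studied. We use nothing about $\CD G$ beyond its definition.

Several ingredients have earlier sources. The central automorphism that we adjoin is of the kind used in \cite{BHW}, and both \cite{BHW} and \cite{ABQW} exploit elements whose centralizers are as small as possible. For non-abelian $H$, our group is what the presentation in \cite{ABQW} would give for $m=n=1$, a case excluded there by the hypothesis $n \ge 2$. Asking whether a subgroup and its centralizer lie in a given subgroup of prime index is the approach taken by Brewster and Wilcox \cite{BW} for wreath products.

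\section{Preliminaries}\label{prelim}

All groups are finite and $p$ denotes a prime. For $U \le G$ write $m_G(U) = \ord U \ord{C_G(U)}$. The largest of these numbers is $m(G)$, and $\CD G$ is the set of subgroups at which it is attained. A chain has {\it length} $n$ if it has $n+1$ members.

Three facts follow at once from the definitions. First, $m_G(G) = m_G(\Z G) = \ord G \ord{\Z G}$. Second, every $U \in \CD G$ contains $\Z G$, because $U\Z G$ has the same centralizer as $U$. Third, $m_M(U) \le m_G(U)$ whenever $U \le M \le G$. Thus $m(M) \le m(G)$, and if equality holds then $\CD M \subseteq \CD G$.

Our first lemma is a special case of the direct product theorem in \cite{BW}.

\begin{lem}\label{direct} If $K$ is a group and $A$ is an abelian group, then $m(K \times A) = m(K)\ord A^2$ and $\CD{K \times A} = \{L \times A \mid L \in \CD K\}$.
\end{lem}

\begin{proof} Each member of $\CD{K \times A}$ contains the central subgroup $A$, so it has the form $L \times A$ with $L \le K$. Any subgroup of this form has centralizer $C_K(L) \times A$ and hence measure $m_K(L)\ord A^2$.
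\end{proof}

The second lemma is the key step.

\begin{lem}\label{index} Let $G$ be a group whose center $Z$ has index greater than $p^2$, and let $M$ be a subgroup of index $p$ such that $C_M(g) = Z$ for all $g \in G \setminus M$. If $U \in \CD G$ and $U \ne Z, G$, then $m(M) = m(G)$ and $U \in \CD M$.
\end{lem}

\begin{proof} Put $D = C_G(U)$. We have $U > Z$. Also $D > Z$, since $\ord U \ord D \ge \ord G \ord Z$ and $U < G$.

Suppose that one of $U$ and $D$ contains an element outside $M$. By hypothesis the other meets $M$ in $Z$. Being larger than $Z$, it too contains an element outside $M$. Hence both $U$ and $D$ meet $M$ in $Z$, and so both have order at most $p\ord Z$. This gives $m_G(U) \le p^2\ord Z^2 < \ord G \ord Z$, a contradiction.

Therefore $U, D \le M$, and $m(G) = m_G(U) = m_M(U) \le m(M) \le m(G)$.
\end{proof}

\section{A Cyclic Extension and Short Chains}\label{short}

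We now produce groups to which Lemma~\ref{index} applies.

\begin{cnstr} Let $K$ be a $p$-group and let $C \le \Z K$ be such that $K/C$ is elementary abelian of order at least $p^2$. Take a copy $E$ of $K/C$ and an epimorphism $k \mapsto \bar k$ from $K$ onto $E$ with kernel $C$. On $M = K \times E$, the rule
\begin{equation*}
(ke)^x = k\,\bar k e \qquad (k \in K,\ e \in E)
\end{equation*}
defines a homomorphism $x$, because $E$ is central in $M$. Since $(ke)^{x^i} = k\,\bar k^i e$, it is an automorphism of order $p$. Set
\begin{equation*}
G(K,C) = M \rtimes \langle x \rangle.
\end{equation*}
\end{cnstr}

\begin{prop}\label{step} The $p$-group $G = G(K,C)$ has class 2, its center is $C \times E$, and $G/\Z G$ is elementary abelian. Moreover, $m(G) = \ord E^2 \max\{m(K),\, p\ord K \ord C\}$, and with $\mathcal L = \{LE \mid L \in \CD K\}$ we have
\begin{equation*}
\CD G = \begin{cases}
\{\Z G, G\} & \text{if } m(K) < p\ord K \ord C,\\
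\{\Z G, G\} \cup \mathcal L & \text{if } m(K) = p\ord K \ord C,\\
\mathcal L & \text{if } m(K) > p\ord K \ord C.
\end{cases}
\end{equation*}
\end{prop}

\begin{proof} The subgroup $Z = C \times E$ is centralized by $M$ and by $x$. As $x$ acts trivially on $M/E$, we have $G/E \cong K \times \langle x \rangle$. Hence $G/Z \cong K/C \times \langle x \rangle$ is elementary abelian of order at least $p^3$.

Let $g \in G \setminus M$, say $g = x^i y$ with $y \in M$ and $p \nmid i$. For $k \in K$ and $e \in E$,
\begin{equation*}
(ke)^g = k^y \cdot \bar k^i e, \qquad \text{where } k^y \in K.
\end{equation*}
Comparing components in $E$, we see that $g$ can centralize $ke$ only if $\bar k = 1$, that is, $k \in C$. So $C_M(g) = Z$. Since $Z < M$, no element outside $M$ is central, and therefore $\Z G = C_M(x) = Z$. In particular $G$ has class 2, and Lemma~\ref{index} applies.

By Lemma~\ref{direct}, $\CD M = \mathcal L$. The two measures to be compared are
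\begin{equation*}
m(M) = m(K)\ord E^2 \qquad \text{and} \qquad \ord G \ord Z = p\ord K \ord C \ord E^2.
\end{equation*}
Neither exceeds $m(G)$, and Lemma~\ref{index} shows that $m(G)$ is one of them. The subgroups $Z$ and $G$ belong to $\CD G$ exactly when $m(G) = \ord G \ord Z$. If $m(G) = m(M)$, then $\mathcal L \subseteq \CD G$. By Lemma~\ref{index}, members other than $Z$ and $G$ occur only in this case, and they lie in $\mathcal L$. This gives the three alternatives.
\end{proof}

Note that the center of $G(K,C)$ is elementary abelian whenever $C$ is.

\begin{cor}\label{small} For $n = 1$ and for $n = 2$ there is a $p$-group $P$ of class 2, with $\Z P$ and $P/\Z P$ elementary abelian, such that $\CD P$ is a chain of length $n$ from $\Z P$ to $P$.
\end{cor}

\begin{proof} For $n = 1$, let $K$ be non-abelian of order $p^3$. If two subgroups of $K$ centralize each other, then either both have order at most $p^2$, or one is $K$ and the other has order at most $p$. So $m(K) \le p^4 < p\ord K \ord{\Z K}$, and $P = G(K,\Z K)$ has $\CD P = \{\Z P, P\}$ by Proposition~\ref{step}.

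For $n = 2$, let $V$ be elementary abelian of order $p^2$ and put $K = G(V,1)$. Then $\ord K = p^5$ and $\ord{\Z K} = p^2$. Since $\CD V = \{V\}$ and $m(V) = p^4 > p\ord V$, Proposition~\ref{step} shows that $\CD K$ has a single member $L$, of order $p^4$, and that $m(K) = p^8 = p\ord K \ord{\Z K}$. Applying the proposition again, we find that the lattice of $P = G(K,\Z K)$ is the chain $\Z P < LE < P$.
\end{proof}

The second of these groups has order $p^9$ and also arises from the construction in \cite{ABQW}. The least orders at which chains of length 1 and 2 occur are determined in \cite{BHW}. That separate question plays no part here.

\section{The Extension Theorem and Chains of any Length}\label{extend}

We can now prove the main theorem of \cite{BHW}. Its hypothesis that $H$ has class at most 2 is implied by the condition on $H/\Z H$.

\begin{thm} Suppose that $H$ is a $p$-group, that $H/\Z H$ is elementary abelian and that $H \in \CD H$. Then $H$ is a subgroup of a $p$-group $G$ of class 2 having a normal subgroup $N$ such that
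\begin{enumerate}
\item $N \cap H = 1$, $\Z G < N\Z H$ and $NH < G$;
\item $G/\Z G$ is elementary abelian, and so is $\Z G$ if $\Z H$ is;
\item $\CD G = \{\Z G, G\} \cup \{N\tilde H \mid \tilde H \in \CD H\}$.
\end{enumerate}
\end{thm}

\begin{proof} Assume first that $H$ is non-abelian. Let $A$ be a group of order $p$, and put
\begin{equation*}
K = H \times A, \qquad C = \Z H, \qquad G = G(K,C), \qquad N = A \times E.
\end{equation*}
The construction is available because $K/C \cong H/\Z H \times A$ is elementary abelian of order at least $p^2$. The subgroup $N$ is normal since $N/E$ is a direct factor of $G/E \cong H \times A \times \langle x \rangle$. Proposition~\ref{step} shows that $G$ has class 2 and that $\Z G = \Z H \times E$, and it gives (2). Statement (1) follows because $N\Z H = \Z G \times A$ and $NH = H \times N = M$. Finally, Lemma~\ref{direct} and the hypothesis $H \in \CD H$ yield
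\begin{equation*}
\CD K = \{\tilde H A \mid \tilde H \in \CD H\} \qquad \text{and} \qquad m(K) = p^2\ord H \ord{\Z H} = p\ord K \ord C.
\end{equation*}
So (3) is the middle case of Proposition~\ref{step}.

If $H$ is abelian, then $\CD H = \{H\}$ and we take a direct product, as in \cite{BHW}. Let $P$ be the group of Corollary~\ref{small} for $n = 2$, with lattice $\Z P < N < P$, and put $G = P \times H$. Then $G$ has class 2 and center $\Z P \times H$, and $N$ is normal because it contains $G' = P'$. Statements (1) and (2) are immediate, and (3) is Lemma~\ref{direct}.
\end{proof}

\begin{cor} Let $p$ be a prime and $n \ge 0$. Some $p$-group $P$, with $\Z P$ and $P/\Z P$ elementary abelian, satisfies $P \in \CD P$ and has a chain of length $n$ as its Chermak-Delgado lattice. For $n \ge 1$ this group has class 2.
\end{cor}

\begin{proof} A group of order $p$ settles $n = 0$, and Corollary~\ref{small} settles $n = 1$. Suppose that $H$ has the required properties for $n$, and let $G$ and $N$ be given by the theorem. By (1), the map $\tilde H \mapsto N\tilde H$ carries $\CD H$ to a chain of length $n$ lying strictly between $\Z G$ and $G$. By (2) and (3), $G$ has the required properties for $n + 2$.
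\end{proof}

For non-abelian $H$, our extension multiplies the index of the center by $p^2$, whereas those of \cite{BHW} and \cite{ABQW} multiply it by at least $p^4$. The groups in Corollary~\ref{small} have centers of index $p^3$ and $p^4$, so the chain of length $n \ge 1$ is obtained here with $\ord{P : \Z P} = p^{n+2}$.

\end{document}
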